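\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\renewcommand{\mathcal}{\mathscr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Oo}{\mathbf{O}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wass}{\mathcal{W}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
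\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Short proofs of Wasserstein equidistribution]{Short proofs of
  Wasserstein equidistribution for exponential sums over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Kowalski and Untrau obtained rates of convergence, in the Wasserstein
  metric, for ultra-short exponential sums and for the equidistribution
  theorems of Deligne and Katz. We give short proofs of their theorems
  which use no inequality of Erd\H os--Tur\'an type. Ultra-short sums
  are handled by the pigeonhole principle and an explicit coupling, and
  the theorems of Deligne and Katz by one telescoping sum. The first
  bound then holds for Wasserstein distances of all orders, monodromy
  groups need not be connected, and the logarithmic rate in Katz's
  theorem becomes a power saving.
\end{abstract}

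\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Rates of equidistribution and Wasserstein distances}

\subsection{Introduction}

Since the work of Erd\H os and Tur\'an, the usual way to make an
equidistribution theorem quantitative has been to bound a distance
between measures by a truncated sum of Fourier coefficients. For the
Wasserstein distance~$\wass_1$, such inequalities were found by Bobkov
and Ledoux~\cite{bl} on tori and by Borda~\cite{borda} on connected
compact Lie groups. Kowalski and Untrau~\cite{ku} applied them to
exponential sums over a field with $q$ elements, and obtained the
following rates:
\begin{enumerate}
\item $q^{-1/[\Qq(Z):\Qq]}$ for sums of additive characters over a fixed
  finite set~$Z$ of algebraic integers~\cite[Th.\,3.1]{ku};
\item $q^{-1/\dim K}$ in Deligne's equidistribution theorem, where $K$
  is a maximal compact subgroup of the monodromy
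  group~\cite[Th.\,4.4,\,4.9]{ku};
\item $1/\log q$ in Katz's theorem on Mellin
  transforms~\cite[Th.\,4.11]{ku}.
\end{enumerate}

Their proof of~(1) combines Kantorovich--Rubinstein duality, the
construction of a kernel with bounded spectrum, and a norm estimate
which shows that many Weyl sums vanish. For~(2) and~(3), they use
Borda's theorem, which rests on a similar kernel on~$K$, together with
highest weights and estimates for dimensions and Casimir eigenvalues.
The other work on such questions that we know of also goes through
smoothing inequalities. There are versions based on the heat kernel and
versions for distances of higher order, for which we refer to
Borda~\cite{borda2} and Borda and Cuenin~\cite{bc}, with arithmetic
applications by Borda and Giannoni~\cite{bg}. Rahimi~\cite{rahimi} treats
all orders when $K=\SU_2(\Cc)$.

We prove (1), (2) and~(3) without these inequalities. The proof of~(1)
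uses only the pigeonhole principle and the fact that a measure on a
torus is determined by its Fourier coefficients. For~(2) and~(3), the
analysis is reduced to Kantorovich--Rubinstein duality, the Peter--Weyl
theorem and a geometric series. The arithmetic input there is the
consequence of Deligne's Riemann Hypothesis which already underlies the
qualitative theorems. No result of~\cite{ku} is used.

\subsection{Wasserstein distances}

Let $\mu$ and $\nu$ be Borel probability measures on a compact metric
space $(M,d)$. For $1\leq s\leq\infty$, put
\[
  \wass_s(\mu,\nu)=\inf\|d(X,Y)\|_{L^s},
\]
where $(X,Y)$ runs over all \emph{couplings}, that is, pairs of random
variables with laws $\mu$ and~$\nu$. Clearly $\wass_s$ is non-decreasing
in~$s$, and it is multiplied by at most~$c$ when both measures are pushed
forward by a $c$-Lipschitz map. In Section~\ref{sec-trace} we use the
Kantorovich--Rubinstein formula~\cite[Th.\,1.14]{villani}
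\begin{equation}\label{eq-kr}
  \wass_1(\mu,\nu)=\sup\Bigl\{\Bigl|\int_M u\,d(\mu-\nu)\Bigr|
  \ :\ u\colon M\to\Rr\text{ is $1$-Lipschitz}\Bigr\}.
\end{equation}
We write $e(z)=e^{2i\pi z}$ throughout.

\subsection{Outline of the paper}

Section~\ref{sec-example} shows the idea of the first proof in a special
case, and is not needed later. Section~\ref{sec-ultra} proves~(1), and
Section~\ref{sec-trace} proves~(2) and~(3). These two sections are
independent. Each contains the precise statements and says where its
ideas come from.

\section{A simple example}\label{sec-example}

Let $q\equiv 1\bmod 4$ be prime, and let $w^2\equiv-1\bmod q$. The $q$
points $(a/q,aw/q)$ of $(\Rr/\Zz)^2$ lift to a lattice of covolume $1/q$
in~$\Rr^2$. Replacing $a$ by $aw$ rotates this lattice by a right angle,
so it is a square lattice, of side $q^{-1/2}$. If we spread each point
uniformly over the square cell centered at it, we obtain exactly the
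Lebesgue measure, and no mass has moved by more than $(2q)^{-1/2}$.

The same spreading is carried out for equally spaced points on the
circle in~\cite[\S\,2]{ku}, as an illustration. It works here because
multiplication by~$w$ turns one short vector into two independent short
vectors. In general, multiplication by an integral basis plays this
role. This is a familiar feature of ideal lattices (for their covering
radii, see for instance~\cite{bayer}).

\section{Ultra-short sums}\label{sec-ultra}

\subsection{Statement of the result}

Let $Z\subset\Cc$ be a finite set of algebraic integers. Let
$K_Z=\Qq(Z)$, let $n$ be its degree, and fix a $\Zz$-basis
$\omega_1,\ldots,\omega_n$ of its ring of integers~$\Oo_Z$. We write
$\|y\|$ for the sum of the absolute values of the coordinates of
$y\in\Oo_Z$ in this basis.

Given a prime ideal $p\subset\Oo_Z$ of residual degree~$1$, with
norm~$q$ and reduction map $\varpi\colon\Oo_Z\to\Ff_q$, let $\nu_p$ be
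the law of
\[
  \sum_{x\in Z}e\Bigl(\frac{a\varpi(x)}{q}\Bigr)
\]
for $a$ uniformly distributed in~$\Ff_q$. The limiting measure, which
goes back to~\cite{ultrashort}, is defined by means of the groups
\begin{gather*}
  R_Z=\Bigl\{\alpha\in\Zz^Z\,:\,\sum_{x\in Z}\alpha(x)x=0\Bigr\},\\
  H_Z=\Bigl\{f\in(\Ss^1)^Z\,:\,\prod_{x\in Z}f(x)^{\alpha(x)}=1
  \text{ for all }\alpha\in R_Z\Bigr\}.
\end{gather*}
It is the law $\mu_Z$ of $\sum_{x\in Z}f(x)$ for $f$ Haar-distributed
in~$H_Z$.

\begin{theorem}\label{th-ultra}
  For every prime ideal $p\subset\Oo_Z$ of residual degree~$1$ and
  norm~$q$, and for $1\leq s\leq\infty$, we have
  \[
    \wass_s(\nu_p,\mu_Z)\leq C_Z\,q^{-1/n},\qquad
    C_Z=\pi\sum_{x\in Z}\sum_{j=1}^n\|\omega_jx\|.
  \]
\end{theorem}

The case $s=1$ is~\cite[Th.\,3.1]{ku}. The other cases answer
Question~(3) of~\cite[\S\,1.3]{ku} for these sums.

\subsection{Proof of Theorem~\ref{th-ultra}}

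In $(\Rr/\Zz)^n$, consider the $q$ closed cubes of side $q^{-1/n}$
centered at the points $(b\varpi(\omega_j)/q)_{j}$, for $b\in\Ff_q$.
Their volumes add up to~$1$, so two of them meet (otherwise slightly
larger cubes would still be disjoint). Subtracting their centers, we find
$b\neq0$ in $\Ff_q$ and real numbers
$\xi_j\equiv b\varpi(\omega_j)/q\bmod 1$ with $|\xi_j|\leq q^{-1/n}$.
Let $\xi\colon K_Z\to\Rr$ be the $\Qq$-linear map with
$\xi(\omega_j)=\xi_j$. For $y\in\Oo_Z$ we have
$\xi(y)\equiv b\varpi(y)/q\bmod 1$. Thus
\begin{equation}\label{eq-xi}
  \xi\neq0,\qquad \xi(p)\subset\Zz,\qquad |\xi(y)|\leq\|y\|\,q^{-1/n}.
\end{equation}

Let $a\in\Ff_q$ and $t_1,\ldots,t_n\in[-\frac12,\frac12]$ be independent
and uniformly distributed. Define two random characters of the additive
group~$\Oo_Z$ by
\[
  U(y)=e\Bigl(\frac{a\varpi(y)}{q}\Bigr),\qquad
  V(y)=U(y)\prod_{j=1}^ne\bigl(t_j\xi(\omega_jy)\bigr).
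\]
For every non-zero $y\in\Oo_Z$, we have
\[
  \expect(V(y))=\expect(U(y))\prod_{j=1}^n
  \int_{-1/2}^{1/2}e\bigl(t\xi(\omega_jy)\bigr)\,dt=0.
\]
Indeed, if $y\notin p$ then $\expect(U(y))=0$. If $y\in p$, then the
$\omega_jy$ lie in~$p$ and form a $\Qq$-basis of~$K_Z$.
By~(\ref{eq-xi}), one of the $\xi(\omega_jy)$ is then a non-zero integer,
and the corresponding integral vanishes.

For $\alpha\in\Zz^Z$, the expectation of
$\prod_xV(x)^{\alpha(x)}=V(\sum_x\alpha(x)x)$ is therefore $1$ if
$\alpha\in R_Z$ and $0$ otherwise. These are the Fourier coefficients of
the Haar measure of~$H_Z$, the annihilator of~$R_Z$. So $(V(x))_{x\in Z}$
is Haar-distributed in~$H_Z$, and the sums $\sum_xU(x)$ and $\sum_xV(x)$
form a coupling of $\nu_p$ and~$\mu_Z$. By~(\ref{eq-xi}), they always
satisfy
\[
  \Bigl|\sum_{x\in Z}U(x)-\sum_{x\in Z}V(x)\Bigr|
  \leq\sum_{x\in Z}\sum_{j=1}^n2\pi|t_j\xi(\omega_jx)|\leq C_Z\,q^{-1/n}.
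\]
This proves the theorem.\qed

\subsection{Growing multiplicative subgroups}

The constant is good enough for the applications in which $Z$ varies.
Let $d$ be a power of a prime~$r$, let $Z$ be the group of $d$-th roots
of unity, and take the basis $1,\zeta,\ldots,\zeta^{\varphi(d)-1}$, where
$\zeta=e(1/d)$. Each of the $d/r$ remaining elements of~$Z$ is minus the
sum of $r-1$ basis vectors, so $\sum_{x\in Z}\|x\|=2\varphi(d)$.
Multiplication by $\omega_j$ permutes~$Z$, hence $C_Z=2\pi\varphi(d)^2$.
For the sums divided by~$\sqrt d$, Theorem~\ref{th-ultra} thus gives the
bound $2\pi d^{3/2}q^{-1/\varphi(d)}$. This implies the bound
$4\sqrt{3d}\,(d+1)q^{-1/\varphi(d)}$ from which the Gaussian limit
theorems~\cite[Th.\,3.8,\,3.11]{ku} are deduced.

\section{The equidistribution theorems of Deligne and Katz}
\label{sec-trace}

Rates in Deligne's theorem were first expressed in terms of discrepancy;
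see Niederreiter~\cite{niederreiter} for Kloosterman sums, and Fu, Lau
and Xi~\cite{flx} for a general statement. For the Wasserstein distance,
we average the measure at the scales $\delta$, $2\delta$, $4\delta$,
\dots\ and add up the costs. Summing over scales in this way goes back to
Dudley's work~\cite{dudley} on empirical measures (see also~\cite{blg}),
where nested partitions take the place of our convolutions.

\subsection{An averaging lemma}

Let $K\subset\Un_m(\Cc)$ be a closed subgroup of dimension~$n$, not
necessarily connected, with probability Haar measure~$\mu_K$. Implied
constants may always depend on $K\subset\Un_m(\Cc)$. Let $d(g,h)$ be half
the operator norm of $g-h$, and put
\[
  |g|=d(g,1)\leq1,\qquad B_r=\{g\in K\,:\,|g|\leq r\}.
\]
The metric $d$ is bi-invariant. Since $K$ is a compact submanifold of the
space of matrices, we have
\begin{equation}\label{eq-ball}
  \mu_K(B_r)\asymp\min(r,1)^n.
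\end{equation}
For the same reason, if $K$ is connected then $d$ is bi-Lipschitz
equivalent to the Riemannian distance used in~\cite{ku}, so this choice
only affects the constants. The trace is Lipschitz, so every bound below
for $\wass_1(\mu,\mu_K)$ also holds for $\wass_1(\Tr_*\mu,\Tr_*\mu_K)$.

We denote by $\|\sigma\|$ the total variation of a signed
measure~$\sigma$, which is the $L^1$-norm of its density when it has one.
Convolution with a probability measure does not increase this norm.

\begin{lemma}\label{lm-average}
  Let $\mu$ be a conjugacy-invariant probability measure on~$K$, and let
  $a>1$, $A\geq1$ and $\delta>0$. Suppose that for each $0<r<1$ there is
  a probability measure $\beta_r$ on~$K$ such that
  \begin{equation}\label{eq-beta}
    \int_K|g|\,d\beta_r(g)\leq Ar,\qquad
    \|\beta_r*\mu-\mu_K\|\leq A(\delta/r)^a.
  \end{equation}
  Then $\wass_1(\mu,\mu_K)\ll_{a,A}\delta$.
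\end{lemma}

\begin{proof}
  For $r\geq1$, put $\beta_r=\mu_K$, so that~(\ref{eq-beta}) holds for
  all $r>0$. Define $\nu_0=\mu$ and $\nu_{j+1}=\beta_{2^j\delta}*\nu_j$.
  Then $\nu_j=\mu_K$ for large~$j$. Being conjugacy-invariant, $\mu$
  commutes with all measures, so $\nu_{j+1}-\mu_K$ is the convolution of
  $\beta_{2^j\delta}*\mu-\mu_K$ with a probability measure. Hence
  $\|\nu_{j+1}-\mu_K\|\leq A2^{-aj}$ for $j\geq0$.

  Let $u$ be $1$-Lipschitz. The function $x\mapsto u(gx)-u(x)$ is bounded
  by~$|g|$ and has Haar integral zero. Therefore
  \[
    \Bigl|\int u\,d(\nu_{j+1}-\nu_j)\Bigr|
    =\Bigl|\iint\bigl(u(gx)-u(x)\bigr)\,d(\nu_j-\mu_K)(x)\,
    d\beta_{2^j\delta}(g)\Bigr|
    \leq A2^j\delta\,\|\nu_j-\mu_K\|.
  \]
  Summing over $j\geq0$ and using~(\ref{eq-kr}), we obtain
  \[
    \wass_1(\mu,\mu_K)\leq2A\delta+A^2\delta\sum_{j\geq1}2^{j-a(j-1)}
    \ll_{a,A}\delta.\qedhere
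  \]
\end{proof}

For an irreducible representation $\rho$ of~$K$, let
$\widehat\mu(\rho)=\int\overline{\Tr\rho}\,d\mu$. If $\mu$ is
conjugacy-invariant, then $\int\rho(y^{-1})\,d\mu(y)$ is the scalar
$\widehat\mu(\rho)/\dim\rho$, by Schur's Lemma. So the operator
\[
  (Tf)(x)=\int_Kf(xy^{-1})\,d(\mu-\mu_K)(y)
\]
kills the constants and satisfies
\begin{equation}\label{eq-schur}
  Tf=\frac{\widehat\mu(\rho)}{\dim\rho}\,f
  \qquad\text{if $f$ is a matrix coefficient of $\rho\neq1$.}
\end{equation}
If a probability measure $\beta$ has density~$f$, then $\beta*\mu-\mu_K$
has density~$Tf$.

\begin{corollary}\label{cor-gap}
  Suppose that $n\geq3$. Let $\eps>0$, and let $\mu$ be a
  conjugacy-invariant probability measure with
  $|\widehat\mu(\rho)|\leq\eps\dim\rho$ for all irreducible $\rho\neq1$.
  Then $\wass_1(\mu,\mu_K)\ll\eps^{2/n}$.
\end{corollary}

\begin{proof}
  By~(\ref{eq-schur}) and the Peter--Weyl theorem, $T$ has norm at
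  most~$\eps$ on $L^2(K)$. Let $\beta_r$ be the uniform probability
  measure on~$B_r$, and $f_r$ its density. By~(\ref{eq-ball}), for
  $0<r<1$,
  \[
    \|\beta_r*\mu-\mu_K\|\leq\|Tf_r\|_{2}\leq\eps\,\mu_K(B_r)^{-1/2}
    \ll\eps r^{-n/2}.
  \]
  Apply the lemma with $a=n/2$ and $\delta=\eps^{2/n}$.
\end{proof}

For connected~$K$, this corollary is due to
Borda~\cite[\S\,2.3.1]{borda}. He first gets the exponent $2/(n+2)$ from
the norm of~$T$ by an elementary argument at a single scale, and then
applies his smoothing inequality to reach~$2/n$.

\subsection{Deligne's theorem}

Let $k$ be a finite field and $\ell$ a prime invertible in~$k$, and fix
an isomorphism $\overline{\Qq}_\ell\simeq\Cc$. We write $c(\mathcal F)$
for the complexity of a sheaf~\cite[Def.\,3.2,\,6.3]{sffk}. We only need
that it bounds both the generic rank of~$\mathcal F$ and the sum of its
compactly supported Betti numbers, as is immediate from the definition.

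\begin{theorem}\label{th-deligne}
  Let $X/k$ be a smooth geometrically connected variety, and let
  $\mathcal F$ be a lisse $\ell$-adic sheaf on~$X$ of rank~$m$, pure of
  weight~$0$, whose arithmetic and geometric monodromy groups coincide.
  Let $K\subset\Un_m(\Cc)$ be a maximal compact subgroup of this group,
  and assume that $n=\dim K>0$. For a finite extension $E/k$ with
  $X(E)\neq\emptyset$, let $\mu_E$ be the average over $x\in X(E)$ of the
  uniform measures on the Frobenius conjugacy classes
  $\theta(x)\subset K$. Then
  \[
    \wass_1(\mu_E,\mu_K)\ll|E|^{-1/n},\qquad
    \wass_1(\Tr_*\mu_E,\Tr_*\mu_K)\ll|E|^{-1/n}.
  \]
  The implied constants depend only on $X$ and~$\mathcal F$. If $X$ is a
  curve, they depend only on~$K$ and on an upper bound
  for~$c(\mathcal F)$.
\end{theorem}

This contains~\cite[Th.\,4.9]{ku}. Applied with $E=k$ to each term of a
sequence of sheaves on curves, it gives~\cite[Th.\,4.4]{ku}. (In those
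statements $K$ is connected, so if $n=0$ it is trivial and the distances
vanish.)

\begin{proof}
  The identity component of the geometric monodromy group of a pure lisse
  sheaf is semisimple~\cite[1.3.9,\,3.4.1\,(iii)]{weil2}, so $n\geq3$.
  The Riemann Hypothesis gives the standard bound
  \begin{equation}\label{eq-weyl}
    |\widehat\mu_E(\rho)|\leq C\,|E|^{-1/2}\dim\rho
    \qquad\text{for all irreducible }\rho\neq1,
  \end{equation}
  where $C$ depends only on $X$ and~$\mathcal F$
  (see~\cite[Th.\,9.2.6]{ks}; it is stated there for $|E|$ large, and is
  trivial for $|E|$ bounded). Corollary~\ref{cor-gap} with
  $\eps=C|E|^{-1/2}$ gives the two estimates.

  It remains to recall why one can take $C=6c(\mathcal F)$ on a curve;
  we follow Katz~\cite[Ch.\,3]{gkm}. Let $\gamma$ be the genus and $S$
  the set of geometric points at infinity, and put
  $b=2\gamma+|S|+\sum_{s\in S}\swan_s(\mathcal F)$. The
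  Grothendieck--Ogg--Shafarevich formula gives
  $b\leq2m-\chi_c(X_{\bar k},\mathcal F)\leq3c(\mathcal F)$. The sheaf
  $\rho(\mathcal F)$ is geometrically irreducible and non-trivial, so its
  $H^0_c$ and $H^2_c$ vanish. Its breaks at~$s$ are at most the largest
  break of~$\mathcal F$, hence at most $\swan_s(\mathcal F)$. The same
  formula thus gives
  $\dim H^1_c(X_{\bar k},\rho(\mathcal F))\leq b\dim\rho$. By the trace
  formula and the Riemann Hypothesis~\cite[3.3.1]{weil2},
  \[
    \Bigl|\sum_{x\in X(E)}\Tr\rho(\theta(x))\Bigr|
    \leq b|E|^{1/2}\dim\rho,\qquad |X(E)|\geq|E|-b|E|^{1/2}.
  \]
  So~(\ref{eq-weyl}) holds with $C=2b$ if $|E|\geq4b^2$, and it holds
  trivially with this constant otherwise.
\end{proof}

\subsection{Katz's theorem for Mellin transforms}

We use the language of~\cite{mellin}. Let $q=|k|$. Let $N$ be an object
of Katz's category $\mathcal P_{arith}$ on $\Gg_m/k$, pure of weight~$0$,
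of tannakian dimension~$m$ and generic rank at most~$R$. Assume that its
arithmetic and geometric tannakian groups coincide, and let
$K\subset\Un_m(\Cc)$ be a maximal compact subgroup, of dimension~$n$. Let
$\mathcal X$ be the set of characters of $k^\times$ which are good
for~$N$, assumed non-empty. Let $\mu$ be the average over
$\chi\in\mathcal X$ of the uniform measures on the Frobenius conjugacy
classes $\theta(\chi)\subset K$. Implied constants now depend only on $K$
and~$R$.

\begin{theorem}\label{th-katz}
  We have
  \[
    \wass_1(\mu,\mu_K)\ll q^{-1/(2n+4)},\qquad
    \wass_1(\Tr_*\mu,\Tr_*\mu_K)\ll q^{-1/(2n+4)}.
  \]
\end{theorem}

For $N=\mathcal F(1/2)[1]$ one can take $R=c(\mathcal F)$, so this
implies the bounds $O(1/\log q)$ of~\cite[Th.\,4.11]{ku}.

Each representation $\rho$ of~$K$ corresponds to an object $\rho(N)$ of
weight~$0$, whose generic rank we denote by $\rk\rho$. This number is
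additive in direct sums, is unchanged by duality, and vanishes for the
trivial representation. We need two estimates which come from Katz's
proof of the qualitative theorem~\cite[Ch.\,7,\,28]{mellin}. We include
the arguments, since the dependence on~$\rho$ matters.

\begin{lemma}[Katz]\label{lm-katz}
  \emph{(1)} For irreducible $\rho\neq1$, we have
  $|\widehat\mu(\rho)|\ll(\rk\rho+\dim\rho)q^{-1/2}$.

  \emph{(2)} For all $\rho$ and~$\rho'$, we have
  $\rk(\rho\otimes\rho')\leq\rk\rho\,\dim\rho'+\dim\rho\,\rk\rho'$.
\end{lemma}

\begin{proof}
  (1) Let $t$ be the trace function of $\rho(N)$, and let
  $S(\chi)=\sum_{x\in k^\times}t(x)\chi(x)$. For every~$\chi$, this is
  the trace of Frobenius on a space of dimension $\dim\rho$ and of
  weights $\leq0$, so $|S(\chi)|\leq\dim\rho$. For $\chi\in\mathcal X$,
  it equals $\Tr\rho(\theta(\chi))$. At most $2R$ characters are not
  good~\cite[Ch.\,3,\,4]{mellin}. Hence $|\mathcal X|\gg q$ and, by
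  orthogonality,
  \[
    |\mathcal X|\,|\widehat\mu(\rho)|\leq(q-1)|t(1)|+2R\dim\rho.
  \]
  Geometrically, $\rho(N)$ is irreducible and is not the unit object. So
  either it is supported at a point other than~$1$, or it is
  $\mathcal G[1]$ for a middle extension sheaf $\mathcal G$ of
  weight~$-1$. In both cases $|t(1)|\leq q^{-1/2}\rk\rho$.

  (2) By additivity, we may assume that $\rho$ and $\rho'$ are
  irreducible. If one of the two objects is punctual, convolution with it
  is a translation, and equality holds. Otherwise, write them as
  $\mathcal G[1]$ and $\mathcal G'[1]$. Their middle convolution is a
  perverse quotient of their $!$-convolution, so for generic~$y$ we have
  \[
    \rk(\rho\otimes\rho')\leq-\chi_c(\mathcal G\otimes\mathcal G'_y),
    \qquad\mathcal G'_y=[x\mapsto y/x]^*\mathcal G'.
  \]
  By the Grothendieck--Ogg--Shafarevich formula on~$\Gg_m$, we have
  $-\chi_c=\sum_xa_x$, where $a_x$ is the Swan conductor for
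  $x=0,\infty$, and the Swan conductor plus the drop in rank at any other
  point. At every point,
  \[
    a_x(\mathcal G\otimes\mathcal G'_y)\leq
    a_x(\mathcal G'_y)\rk\rho+a_x(\mathcal G)\rk\rho'.
  \]
  For $x\neq0,\infty$, this holds because one of the two factors is lisse
  at~$x$. For $x=0,\infty$, it holds because the tensor product of pieces
  with breaks $\lambda$ and $\lambda'$ has all its breaks at most
  $\max(\lambda,\lambda')\leq\lambda+\lambda'$. Now sum over~$x$, using
  $-\chi_c(\mathcal G)=\dim\rho$ and $-\chi_c(\mathcal G'_y)=\dim\rho'$.
\end{proof}

In place of balls, we average against powers of a character, as in de la
Vall\'ee Poussin's kernel on the circle.

\begin{proof}[Proof of Theorem~\ref{th-katz}]
  Let $\varphi(g)=|1+\Tr g|^2/(m+1)^2$. If $z_1,\ldots,z_m$ are the
  eigenvalues of~$g$ and $z_0=1$, then
  \[
    1-\varphi(g)=\frac1{(m+1)^2}\sum_{0\leq i<j\leq m}|z_i-z_j|^2
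    \asymp|g|^2.
  \]
  Let $0<r<1$ and $h=\lceil r^{-2}\rceil$. For some $c>0$ depending only
  on~$K$, we have $\varphi^h\geq1/2$ on $B_{cr}$, and
  $\varphi(g)^h\leq\exp(-c|g|^2/r^2)$ for all~$g$. By~(\ref{eq-ball}),
  \[
    I=\int\varphi^h\,d\mu_K\gg r^n,\qquad
    \int|g|\varphi(g)^h\,d\mu_K(g)\leq
    \sum_{j\geq1}jr\,e^{-c(j-1)^2}\mu_K(B_{jr})\ll r^{n+1}.
  \]
  So the measure $\beta_r$ with density $\varphi^h/I$ satisfies the first
  condition in~(\ref{eq-beta}).

  Let $\tau$ be the sum of the trivial and the standard representations,
  and let $\Lambda=(\tau\otimes\bar\tau)^{\otimes h}$. Then
  $\varphi^h=\Tr\Lambda/\dim\Lambda$. By Lemma~\ref{lm-katz}~(2), the
  ratio $\rk/\dim$ is subadditive in tensor products, so
  $\rk\Lambda\leq2hR\dim\Lambda$. By~(\ref{eq-schur}), we have
  $|T(\Tr\rho)|\leq|\widehat\mu(\rho)|$ for irreducible $\rho\neq1$.
  Summing Lemma~\ref{lm-katz}~(1) over the non-trivial constituents
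  of~$\Lambda$, with multiplicity, we get
  \[
    \|\beta_r*\mu-\mu_K\|\leq\frac{\|T(\varphi^h)\|_\infty}{I}
    \ll\frac{\rk\Lambda+\dim\Lambda}{r^nq^{1/2}\dim\Lambda}
    \ll r^{-n-2}q^{-1/2}.
  \]
  Lemma~\ref{lm-average} applies with $a=n+2$ and
  $\delta=q^{-1/(2n+4)}$.
\end{proof}

\begin{example}
  The sums of Kurlberg, Rosenzweig and Rudnick modulo a prime~$p$,
  considered in~\cite[Ex.\,4.12]{ku}, have $K=\SU_2(\Cc)$. The
  $\wass_1$-distance from their distribution to the Sato--Tate measure is
  therefore $O(p^{-1/10})$.
\end{example}

\subsection{Final remarks}

Kowalski and Untrau ask in~\cite[\S\,4.4]{ku} whether the logarithmic
rate for Mellin transforms is caused by their method.
Theorem~\ref{th-katz} shows that it is. They bound the contribution of
one irreducible representation by that of a whole tensor power containing
it, which loses an exponential factor. Above, all the constituents of the
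tensor power are used together, and that factor cancels against
$\dim\Lambda$. We do not expect the exponent $1/(2n+4)$ to be optimal.

\end{document}
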